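\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem*{Que}{Question}
\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bS}{\mathbf S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
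\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\St}{St}

\title{Tangential maps of pairs between dual symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every compact locally symmetric space of noncompact type has a finite cover $\bar X$ such that, for every closed totally geodesic submanifold $Y\subset\bar X$ of noncompact type, there is a tangential map of pairs from $(\bar X,Y)$ to the compact duals $(X_u,Y_u)$. On both spaces the map induces Matsushima's map up to an automorphism, and its homotopy class on $\bar X$ can be taken independent of $Y$. This removes the connectivity hypothesis from a theorem of Lafont and Schmidt, and extends its cohomological conclusion to all ranks.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares the totally geodesic submanifolds of a locally symmetric space with their compact duals. Throughout, $X=\Gamma\bs G/K$ is a compact locally symmetric space of noncompact type, and $X_u=G_u/K$ is its dual. By a \emph{geodesic submanifold} we mean a connected, closed, embedded, totally geodesic submanifold of noncompact type. If $Y$ is one, modelled on $G'/K'$, then the compact form $G'_u$ sweeps out a totally geodesic submanifold $Y_u\subset X_u$. A map of pairs $(X,Y)\to(X_u,Y_u)$ is \emph{tangential} if it is covered by a fibrewise isomorphism $TX\to TX_u$ taking $TY$ to $TY_u$.

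Matsushima \cite{Mat} defined an injection $j^*$ from the cohomology of $X_u$ to that of $X$. Okun \cite{O1} showed that a finite cover of $X$ has a tangential map to $X_u$, and that this map induces $j^*$ when $\rk G_u=\rk K$. For unequal ranks he proved in his thesis that the map can be chosen of nonzero degree (\cite{O0}; see the introduction of \cite{O1}). Lafont and Schmidt \cite[Theorem 1.2]{LS} treated pairs. Given $Y^m\subset X$, they found a finite cover of the pair with a tangential map to $(X_u,Y_u)$, provided that $G'_u\to G_u$ is bijective on $\pi_i$ for $i<m$ and surjective on $\pi_m$. Their map induces the Matsushima maps if moreover $\rk G_u=\rk K$ and $\rk G'_u=\rk K'$.

The connectivity hypothesis is restrictive. It fails for $SO(m+1)\subset SU(n+1)$, that is, for totally real submanifolds of complex hyperbolic manifolds. It also fails whenever $m\geq3$ and $\pi_3(G'_u)\to\pi_3(G_u)$ is not onto. We show that it is unnecessary, and that the cohomological conclusion holds in all ranks in the following form.

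\begin{Def}
A map $t\colon X\to X_u$ \emph{induces Matsushima's map up to an automorphism} if $t^*=j^*\circ\psi$, where $\psi$ is an automorphism of the graded ring $H^*(X_u;\C)$ that fixes the characteristic classes of the bundle $G_u\to X_u$.
\end{Def}

For such a map, $t^*$ is injective and its image consists exactly of the classes of invariant forms. In equal rank the characteristic classes fill up $H^*(X_u;\C)$, so $t^*=j^*$. In unequal rank the automorphism cannot be omitted; see Section \ref{s:remarks}.

\begin{Thm}\label{t:main}
Every compact locally symmetric space $X$ of noncompact type has a finite cover $\bar X$ with the following property. For every geodesic submanifold $Y\subset\bar X$ there is a tangential map of pairs
\[
t\colon(\bar X,Y)\longrightarrow(X_u,Y_u)
\]
such that both $t\colon\bar X\to X_u$ and $t|_Y\colon Y\to Y_u$ induce Matsushima's map up to an automorphism. The same holds for every descending chain of geodesic submanifolds, and in every finite cover of $\bar X$.
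\end{Thm}

The cover is chosen before the submanifold. Although $\bar X$ may contain infinitely many geodesic submanifolds, our second result says that the map can be chosen beforehand as well.

\begin{Thm}\label{t:one}
There is a single homotopy class of maps $\bar X\to X_u$ which, for every geodesic submanifold $Y\subset\bar X$, contains a map of pairs as in Theorem \ref{t:main}.
\end{Thm}

A tangential map of pairs identifies normal bundles, and a great sphere in $S^n$ has trivial normal bundle. Theorem \ref{t:main} therefore gives:

\begin{Cor}\label{c:normal}
The normal bundle of every geodesic submanifold $Y\subset\bar X$ is isomorphic to the pullback of the normal bundle of $Y_u\subset X_u$. In particular, every closed hyperbolic manifold has a finite cover in which all geodesic submanifolds have trivial normal bundle.
\end{Cor}

Compare \cite[Corollaries 1.3 and 1.4]{LS}, which give a stable isomorphism under the connectivity hypothesis, and triviality for one given $Y^m\subset X^n$ with $2m+1\le n$. That the normal bundle of one given $Y$ in a hyperbolic manifold becomes trivial on a finite cover of $Y$ also follows from \cite{CMP}.

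Okun's map comes from the theorem of Deligne and Sullivan \cite{DS} that flat complex vector bundles over finite complexes are virtually trivial. That theorem was extended to other complex groups by Chatterji, Mislin and Pittet \cite{CMP}, using \cite{FM}. We need a relative version.

\begin{Thm}\label{t:DS}
Every finitely generated group $\Gamma\subset GL_N(\C)$ has a subgroup $\bar\Gamma$ of finite index with the following property. Let $Z_0\supset\dots\supset Z_r$ be connected finite complexes, and let $\bH_0\supset\dots\supset\bH_r$ be algebraic subgroups of $GL_N(\C)$. Let $\pi_1(Z_0)\to\bar\Gamma$ be a homomorphism carrying each $\pi_1(Z_i)$ into $\bH_i$. Then the associated flat principal $\bH_0$-bundle has a section which, over each $Z_i$, lies in the flat $\bH_i$-subbundle.
\end{Thm}

We keep the strategy of \cite{DS}: congruence conditions at two primes, \'etale homotopy theory, and Sullivan's Hasse principle. The main point is that the $\ell$-adic trivializations can be made \emph{natural} in both the holonomy group and the structure group. Naturality under inclusions replaces the connectivity hypothesis. Naturality under the commensurator controls the map on cohomology. Varying the trivialization to change the degree is Okun's idea.

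Section \ref{s:background} contains background. Theorems \ref{t:DS}, \ref{t:main} and \ref{t:one} are proved in Sections \ref{s:flat}, \ref{s:pairs} and \ref{s:one} respectively; only the last uses algebraic $K$-theory. Section \ref{s:remarks} has some remarks and a question.

\section{Background}\label{s:background}

Algebraic groups are written in bold and identified with their complex points. Linear maps between graded vector spaces preserve degrees.

\subsection{Dual symmetric spaces}\label{ss:dual}
After passing to a finite cover, we may assume that $G=\bG(\R)^0$ for a connected semisimple real algebraic group $\bG\subset GL_N(\C)$, and that $\Gamma\subset G$ is a torsion-free cocompact lattice. Let $X=Y_0\supset Y_1\supset\dots\supset Y_r$ be a chain of geodesic submanifolds. Choose nested lifts $\tilde Y_i$, and let $K$ be the stabilizer of a point $o\in\tilde Y_r$. Let $\fg=\mathfrak k\oplus\fp$ be the Cartan decomposition and $\theta$ the Cartan involution. The maximal compact subgroup $G_u\subset\bG$ has Lie algebra $\mathfrak k\oplus\sqrt{-1}\,\fp$. Complex conjugation $\kappa$ on $\bG$ fixes $G$ and agrees with $\theta$ on $G_u$.

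We have $\tilde Y_i=\exp(\fp_i)o$ for Lie triple systems $\fp_i\subset\fp$, and $\fg_i=[\fp_i,\fp_i]\oplus\fp_i$ is semisimple without compact ideals. The fundamental group of $Y_i$ may rotate the normal directions, so it need not lie in the group generated by $\fg_i$. We use instead the subgroup $\St_i\subset G$ preserving each of $\tilde Y_0,\dots,\tilde Y_i$. It has finitely many components, and its Lie algebra is a sum of ideals $\fg_i\oplus\mathfrak z_i$ with $\mathfrak z_i\subset\mathfrak k$. The group $\pi_1(Y_i)$ is $\Lambda_i=\Gamma\cap\St_i$.

Let $\bH_i$ be the identity component of the Zariski closure of $\St_i$. Since $\St_i^0$ is the product of a semisimple group and a compact group, $\bH_i$ is reductive with Lie algebra $(\fg_i\oplus\mathfrak z_i)\otimes\C$. It is stable under $\theta$ and $\kappa$. Put
\[
H_i=\bH_i\cap G,\qquad H_{i,u}=\bH_i\cap G_u,\qquad L_i=\bH_i\cap K .
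\]
Then $H_{i,u}$ is a maximal compact subgroup of $\bH_i$, hence is connected, and
\[
\tilde Y_i=H_i/L_i,\qquad Y_{i,u}=H_{i,u}/L_i\subset X_u .
\]
In the next two subsections we assume that
\begin{equation}\label{e:star}
\Lambda_i\subset\bH_i\quad\text{for all }i.
\end{equation}
This will hold in the cover $\bar X$. When only one $Y_i$ is involved we omit the index.

\subsection{Okun's construction}\label{ss:okun}
The canonical principal $L$-bundle over $Y$ is $Q=\Lambda\bs H$. Put $E=Q\times_LH_u$. Extending its structure group along the homotopy equivalence $H_u\subset\bH$ gives the flat bundle with holonomy $\Lambda\subset\bH$.

A section of $E$ has the form $s=[q,\hat t(q)^{-1}]$, where $\hat t\colon Q\to H_u$ is $L$-equivariant. The map $\hat t$ covers a map $t_s\colon Y\to Y_u$, and
\[
TY=Q\times_L\fp\longrightarrow H_u\times_L\sqrt{-1}\,\fp=TY_u,\qquad
[q,\xi]\longmapsto[\hat t(q),\sqrt{-1}\,\xi]
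\]
is a fibrewise isomorphism. This is the construction of \cite[Section 5]{O1}. For a chain we have $E_i\subset E_{i-1}|_{Y_i}$. A section of $E_0$ that lies in $E_i$ over each $Y_i$ thus gives a tangential map of the whole chain.

\subsection{Matsushima's map}\label{ss:mats}
The group $H^*(Y_u;\C)$ is the space of $H_u$-invariant forms on $Y_u$. These forms, and the $H$-invariant forms on $\tilde Y$, are both given by $L$-invariant alternating $\C$-multilinear forms on $\fp\otimes\C$. This identification defines the ring homomorphism $j^*\colon H^*(Y_u;\C)\to H^*(Y;\C)$. It is injective because invariant forms are harmonic, and it commutes with restriction along the chain.

Let $P\subset H^*(\bH;\Q)=H^*(H_u;\Q)$ be the space of primitive classes, and let $P^\pm$ be the eigenspaces of $\theta^*$. Let $A\subset H^*(Y_u;\Q)$ be the image of $H^*(BL;\Q)$. Define $c\colon Y_u\to H_u$ by $c(hL)=h\theta(h)^{-1}$. Then
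\begin{equation}\label{e:cartan}
H^*(Y_u;\Q)=A\otimes\textstyle\bigwedge(c^*P^-),\qquad \dim P^-=\rk H_u-\rk L .
\end{equation}
For connected $L$ this is the classical description of the cohomology of a symmetric pair \cite[Chapters X and XI]{GHV}. There one may use any classes whose pullbacks to $H_u$ form a basis of $P^-$, and $c^*x$ pulls back to $x-\theta^*x=2x$. In general one takes invariants under $L/L^0$, which fixes $c^*P^-$.

By Chern--Weil theory, $t_s^*$ and $j^*$ agree on $A$ \cite[Lemma 6.3]{O1}. They are therefore determined by
\[
\mu(s)=t_s^*c^*|_{P^-}\qquad\text{and}\qquad b=j^*c^*|_{P^-}.
\]
For a linear map $a\colon P^-\to\operatorname{im}j^*$, let $\bar a$ be the endomorphism of $P^-\otimes\C$ obtained by reducing $(j^*)^{-1}a$ modulo the positive part of $A$ and modulo products. Thus $\bar b$ is the identity.

\begin{Lem}\label{l:det}
If $\mu(s)$ takes values in $\operatorname{im}j^*$ and $\det\overline{\mu(s)}\neq0$, then $t_s$ induces Matsushima's map up to an automorphism.
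\end{Lem}

\begin{proof}
By \eqref{e:cartan}, $\psi=(j^*)^{-1}t_s^*$ is a well-defined ring endomorphism fixing $A$. It is surjective by induction on the degree, hence bijective.
\end{proof}

\subsection{Completions}\label{ss:compl}
Write $B_\ell$ for Sullivan's $\ell$-adic completion of a space $B$. Let $Z$ be a connected finite complex, $C$ a connected Lie group, and $Z\to BC$ a map. Let $\cT$ be the set of homotopy classes of null-homotopies of this map, or equivalently of sections of the bundle it classifies. Let $\cT_\ell$ be the corresponding set for $Z\to(BC)_\ell$. When they are nonempty, $\cT$ and $\cT_\ell$ carry simply transitive right actions of $[Z,C]$ and $[Z,C_\ell]$. We use three standard facts.
\begin{enumerate}
\item[(C1)] If $\cT_\ell\neq\emptyset$ for every prime $\ell$, then $\cT\neq\emptyset$ \cite[Theorem 3.2]{Su}.
\item[(C2)] The group $[Z,C]$ is finitely generated and nilpotent, and $[Z,C_\ell]$ is its pro-$\ell$ completion \cite[Chapter VI]{BK}.
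\item[(C3)] If $P$ denotes the primitive classes of $C$, then $f\mapsto f^*$ is a homomorphism $[Z,C]\to\Hom(P,H^*(Z;\Q))$. Its kernel is finite and its image is a lattice. (It is rationalization \cite{HMR}, since $P$ splits $C_\Q$ as a product of Eilenberg--MacLane spaces.)
\end{enumerate}
Since $C\to C_\ell$ is an isomorphism on $H^*(-;\Z_\ell)$, we also have $f^*\in\Hom(P,H^*(Z;\Q_\ell))$ for $f\in[Z,C_\ell]$. Any homomorphism from a finitely generated pro-$\ell$ group to a pro-$\ell$ group is continuous. So this map, and the maps induced by changing $Z$ or $C$, are the continuous extensions of their uncompleted versions.

\section{Trivializing flat bundles}\label{s:flat}

A \emph{$p$-adic absolute value} on $\C$ will mean one obtained from a field isomorphism $\C\cong\C_p$. Given such an absolute value $v$, let $\mathcal C_v$ be the following category. An object is a pair $(\Lambda,\bH)$, where $\bH$ is a connected linear algebraic group over $\C$ and $\Lambda\subset\bH$ is a subgroup whose $v$-adic closure is a pro-$p$ group. A morphism $(\Lambda,\bH)\to(\Lambda',\bH')$ is an algebraic homomorphism taking $\Lambda$ into $\Lambda'$. In forming classifying spaces, $\Lambda$ is discrete and $\bH$ has its usual topology.

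\begin{Prop}\label{p:natural}
Let $\ell\neq p$. Every object of $\mathcal C_v$ has a distinguished null-homotopy $s_{v,\ell}$ of $B\Lambda\to(B\bH)_\ell$. For every morphism $(\Lambda,\bH)\to(\Lambda',\bH')$, the two distinguished null-homotopies induce the same class of null-homotopies of $B\Lambda\to(B\bH')_\ell$.
\end{Prop}

\begin{proof}
We use the shape of a topos; see \cite[Section 7.1.6]{HTT} and \cite[Section 2]{Car}. A space is $\ell$-finite if it has finitely many components and finitely many nonzero homotopy groups, all of them finite $\ell$-groups. An $\ell$-profinite space is a pro-object of such spaces, or equivalently a left exact functor from them to spaces.

A simplicial topos $\mathcal E_\bullet$ determines an $\ell$-profinite space $\Pi(\mathcal E_\bullet)$, functorially in $\mathcal E_\bullet$. It sends an $\ell$-finite space $S$ to the totalization of the spaces of global sections of the constant sheaf $S$ on the $\mathcal E_n$. Its $\F_\ell$-cohomology is the sheaf cohomology of $\mathcal E_\bullet$. We need two facts. First, a map of $\ell$-profinite spaces that is an isomorphism on $\F_\ell$-cohomology is an equivalence \cite[Section 3]{DAG}. Second, for a simplicial manifold $M_\bullet$, the pro-space $\Pi(\Sh M_\bullet)$ is the $\ell$-profinite completion of $|M_\bullet|$, and its inverse limit is $|M_\bullet|_\ell$.

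Let $U$ be the $v$-adic closure of $\Lambda$, and let $V\to\bH^n$ be an \'etale morphism. By the inverse function theorem over $\C_p$, the map $V(\C)\to\bH^n$ is a local homeomorphism for the $v$-adic topology. Restricting it over $U^n$ gives a sheaf on the profinite set $U^n$. This operation preserves finite limits and coverings, so it defines a morphism of topoi $\Sh(U^n)\to\bH^n_{\text{\'et}}$. The usual topology gives $\Sh(\bH^n)\to\bH^n_{\text{\'et}}$ in the same way. Applied to bar constructions, these give a square of simplicial topoi
\[
\begin{CD}
\Sh(\Lambda^\bullet) @>>> \Sh(U^\bullet)\\
@VVV @VVV\\
\Sh(\bH^\bullet) @>>> \bH^\bullet_{\text{\'et}} .
\end{CD}
\]
The square commutes, because both composites pull $V$ back to the set of points of $V(\C)$ lying over $\Lambda^n$. It is functorial on $\mathcal C_v$.

By Artin's comparison theorem \cite[Expos\'e XI]{SGA}, the bottom arrow is an isomorphism on $\F_\ell$-cohomology. It therefore becomes an equivalence under $\Pi$. The cohomology of the profinite set $U^n$ consists of the locally constant functions, in degree zero. So the cohomology of $\Sh(U^\bullet)$ is the continuous group cohomology of $U$. This vanishes in positive degrees because $U$ is pro-$p$ and $\ell\neq p$. Hence $\Pi(\Sh U^\bullet)$ is a point.

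Passing to inverse limits, we have factored $B\Lambda\to(B\bH)_\ell$ as
\[
B\Lambda\longrightarrow\varprojlim\Pi(\Sh U^\bullet)\longrightarrow
\varprojlim\Pi(\bH^\bullet_{\text{\'et}})\simeq(B\bH)_\ell ,
\]
where the second space is contractible. This is a factorization of functors on $\mathcal C_v$, with base points supplied by the trivial pair. It gives the null-homotopies and their compatibility.
\end{proof}

Call a subgroup of $GL_N(\C)$ \emph{small} if its closure is pro-$p$ for some $p$-adic absolute value and pro-$q$ for some $q$-adic absolute value, where $p\neq q$. Subgroups of small groups are small.

\begin{Lem}\label{l:small}
Every finitely generated subgroup of $GL_N(\C)$ has a small subgroup of finite index. A small subgroup of an algebraic group lies in its identity component.
\end{Lem}

\begin{proof}
By Cassels' theorem \cite{Cas}, a finitely generated field of characteristic zero embeds in $\Q_p$ for infinitely many $p$, with finitely many prescribed nonzero elements going to units. Apply this to the entries of the generators and their inverses. The embedding extends to an isomorphism $\C\cong\C_p$ taking the group into $GL_N(\Z_p)$, and the kernel of reduction modulo $p$ is pro-$p$. Intersect the kernels for two such primes.

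The map from an algebraic group to its finite group of components is continuous for every absolute value. The image of a small group is thus both a $p$-group and a $q$-group, so it is trivial.
\end{proof}

The next lemma lets us pass from $\ell$-adic data to actual maps.

\begin{Lem}\label{l:LW}
Let $\alpha,\beta\colon\cF\to\cD$ be homomorphisms of finitely generated nilpotent groups, and let $d\in\cD$. If the equation $d\,\alpha(f)=\beta(f)$ has a solution in the pro-$\ell$ completions for every $\ell$, then it has a solution $f\in\cF$.
\end{Lem}

\begin{proof}
Let $\cF'\subset\cD\times\cD$ be the image of $(\beta,\alpha)$, and let $\Delta$ be the diagonal. The equation is solvable exactly when $(d,1)\in\cF'\Delta$. Finite nilpotent groups are products of their Sylow subgroups, so the hypothesis says that this inclusion holds in every finite quotient of $\cD\times\cD$. By a theorem of Lennox and Wilson \cite{LW}, the product of two subgroups of a polycyclic group is closed in the profinite topology.
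\end{proof}

\begin{proof}[Proof of Theorem \ref{t:DS}]
Take $\bar\Gamma$ small. By Lemma \ref{l:small} we may replace each $\bH_i$ by its identity component. Let $\cT_i$ and $\cT_{i,\ell}$ be the sets attached to $Z_i\to B\bH_i$ in Section \ref{ss:compl}. Call a family $(s_i)$ \emph{compatible} if, for each $i\geq1$, the elements $s_{i-1}$ and $s_i$ induce the same class of null-homotopies of the map from $Z_i$ to $B\bH_{i-1}$, or to its completion.

For each $\ell$, one of the two absolute values has residue characteristic different from $\ell$. Proposition \ref{p:natural}, applied to the pairs $(\bar\Gamma\cap\bH_i,\bH_i)$, then gives a compatible family in $\prod_i\cT_{i,\ell}$. By (C1) we can choose elements $e_i\in\cT_i$, not necessarily compatible. Put
\[
\cF=\prod_{i\geq0}[Z_i,\bH_i],\qquad \cD=\prod_{i\geq1}[Z_i,\bH_{i-1}].
\]
Define $d\in\cD$ by $e_{i-1}|_{Z_i}=e_id_i$, and define $\alpha,\beta\colon\cF\to\cD$ by $\alpha(f)_i=f_{i-1}|_{Z_i}$ and $\beta(f)_i=f_i$. The family $(e_if_i)$ is compatible if and only if
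\begin{equation}\label{e:compat}
d\,\alpha(f)=\beta(f).
\end{equation}
By (C2), this equation has a solution in every pro-$\ell$ completion. By Lemma \ref{l:LW} it has a solution in $\cF$.

We now have sections $s_i$ with $s_{i-1}|_{Z_i}$ homotopic to $s_i$. For $i=r,r-1,\dots,1$ in turn, the homotopy extension property lets us deform $s_{i-1}$ until it equals $s_i$ on $Z_i$. The resulting $s_0$ is the required section.
\end{proof}

\section{Pairs of tangential maps}\label{s:pairs}

In this section we prove Theorem \ref{t:main}. Let $\bar X$ be the cover given by a small subgroup of finite index in $\Gamma$. This choice involves no submanifold, and every further finite cover also has small fundamental group. From now on we write $X$ and $\Gamma$ for any such cover and its group.

Let $X=Y_0\supset\dots\supset Y_r$ be a chain of geodesic submanifolds. Condition \eqref{e:star} holds by Lemma \ref{l:small}. So Theorem \ref{t:DS} and Section \ref{ss:okun} already give a tangential map of the chain. It remains to control its effect on cohomology.

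We first extend $\mu$ to $\ell$-adic null-homotopies. The conjugation $\kappa$ acts on $\bH$ and fixes $\Lambda$, so it acts on $\cT$ and on $\cT_\ell$. For $s$ in either set, define $\delta(s)$ by $\kappa s=s\,\delta(s)$. If $s=[q,\hat t(q)^{-1}]$ is a section of $E$, then $\kappa s=[q,\theta(\hat t(q))^{-1}]$, so $\delta(s)=c\circ t_s$. The formula $\mu(s)=\delta(s)^*|_{P^-}$ therefore extends our earlier definition to $\cT_\ell$. We have $\delta(sf)=f^{-1}\delta(s)\kappa(f)$, and $\kappa^*=-1$ on $P^-$. Hence
\begin{equation}\label{e:mu}
\mu(sf)=\mu(s)-2f^*|_{P^-}.
\end{equation}

Let $J=H^*(Y;\Q)\cap\operatorname{im}j^*$ be the space of rational classes represented by $H$-invariant forms.

\begin{Lem}\label{l:inv}
We have $b(P^-)\subset J\otimes\C$. If $(\Lambda,\bH)$ belongs to $\mathcal C_v$ and $\ell$ is not the residue characteristic of $v$, then $\mu(s_{v,\ell})(P^-)\subset J\otimes\Q_\ell$.
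\end{Lem}

\begin{proof}
Let $\nu$ denote either $b$ or $\mu(s_{v,\ell})$, and let $\mathbb K$ be the corresponding field $\C$ or $\Q_\ell$. In both cases $\nu$ is natural under three operations: passing to a subgroup of finite index, projecting to a real quotient of $\bH$, and conjugating by a real point of $\bH$. For $\mu(s_{v,\ell})$ this follows from Proposition \ref{p:natural}, since these homomorphisms commute with $\kappa$. For $b$ it follows from an explicit formula. If $x\in P^-$ is given by a bi-invariant $d$-form $\omega$, then $b(x)$ is given by the form equal to $2^d\omega|_\fp$ at $o$ and invariant under all of $\bH(\R)$.

Let $x\in P^-$ and let $\lambda\colon\mathbb K\to\Q$ be $\Q$-linear. It suffices to show that the rational class $\lambda\nu(x)$ is represented by an $H$-invariant form. This can be checked on a finite cover of $Y$.

For $Y=Y_i$, let $\bS$ be the adjoint group of $\fg_i$. The projection $\bH\to\bS$ maps $\Lambda$ isomorphically onto a cocompact lattice in $\bS(\R)$. After passing to finite index, this lattice is a product of irreducible lattices $\Delta_a\subset\bS_a(\R)^0$, where $\bS=\prod_a\bS_a$. Since $\theta$ is trivial on $\mathfrak z_i$, the space $P^-$ is the direct sum of the pullbacks of the spaces $P^-(\bS_a)$. By naturality we may thus assume that $(\Lambda,\bH)=(\Delta_a,\bS_a)$, provided we prove invariance under all of $\bS_a(\R)$.

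Suppose that $\Delta_a$ is arithmetic. Its commensurator is then dense in $\bS_a(\R)$, by real approximation \cite[Theorem 7.7]{PR}. Let $\eta$ be the harmonic representative of $\lambda\nu(x)$, lifted to the universal cover, and let $\gamma$ lie in the commensurator. Conjugation by $\gamma$ acts trivially on $P$, because $\bS_a$ is connected. By naturality, $\eta$ and $\gamma^*\eta$ represent the same class on the compact quotient by $\Delta_a\cap\gamma^{-1}\Delta_a\gamma$. Both are harmonic, so they are equal. By density, $\eta$ is invariant.

Suppose that $\Delta_a$ is not arithmetic. Then $\bS_a$ has real rank one, by Margulis' theorem \cite{Mar}. In rank one $P^-=0$, except for odd-dimensional real hyperbolic space, where $P^-$ is a line in the top degree. In that case $b(P^-)$ spans the top cohomology, so every class of that degree has an invariant representative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
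We use the notation of the proof of Theorem \ref{t:DS}, with $Z_i=Y_i$.

\medskip
\emph{Step 1. There is a compatible family $(s_i)$ such that each $\mu(s_i)$ takes values in $J_i$.}

By \eqref{e:mu}, the family $(e_if_i)$ has this property when $f$ satisfies \eqref{e:compat} together with
\begin{equation}\label{e:extra}
\mu(e_i)=2f_i^*\quad\text{in }\Hom\bigl(P_i^-,H^*(Y_i;\Q)/J_i\bigr),\qquad 0\le i\le r.
\end{equation}
By (C3), the two sides of these equations lie in a finitely generated subgroup $M$ of the direct sum of these vector spaces. The combined system has the form treated in Lemma \ref{l:LW}, with target $\cD\times M$. On the new factor, $d$ is $(\mu(e_i))_i$, $\alpha$ is zero, and $\beta(f)=(2f_i^*)_i$.

For every $\ell$, the distinguished null-homotopies solve \eqref{e:compat} by Proposition \ref{p:natural}. They solve \eqref{e:extra} in $M\otimes\Z_\ell$ by Lemma \ref{l:inv}. Lemma \ref{l:LW} now gives a solution in $\cF$.

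\medskip
\emph{Step 2. The family can be chosen so that also $\det\overline{\mu(s_i)}\neq0$ for all $i$.}

Let $\cV$ be the rational vector space of families of linear maps $a_i\colon P_i^-\to J_i$ satisfying
\[
a_{i-1}(x)|_{Y_i}=a_i(x|_{\bH_i})\qquad(x\in P_{i-1}^-).
\]
The family $(\mu(s_i))$ from Step 1 lies in $\cV$. The family $(b_i)$ lies in $\cV\otimes\C$, by Lemma \ref{l:inv}. The polynomial $\prod_i\det\bar a_i$ on $\cV\otimes\C$ equals $1$ at $(b_i)$, so it is not identically zero.

Let $(a_i)\in\cV$, and extend each $a_i$ by zero on $P_i^+$. By (C3) there are an integer $n>0$ and elements $f_i\in[Y_i,\bH_i]$ with $f_i^*=na_i$. The elements $f_{i-1}|_{Y_i}$ and $f_i$ of $[Y_i,\bH_{i-1}]$ have the same effect on primitive classes. By (C3) they agree modulo a finite normal subgroup, so all their sufficiently divisible powers are equal. After replacing the $f_i$ by a common power, the family $(s_if_i)$ is again compatible. By \eqref{e:mu}, this modification changes $(\mu(s_i))$ by a nonzero multiple of $(a_i)$.

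Such modifications can be composed. The families $(\mu(s_i))$ that occur therefore include a translate of a lattice in $\cV$. This set is Zariski dense, so the polynomial is nonzero at one of its points.

\medskip
As in the proof of Theorem \ref{t:DS}, we deform the $s_i$ so that they are restrictions of one section. Section \ref{ss:okun} then gives a tangential map of the chain. By Lemma \ref{l:det}, it induces Matsushima's map up to an automorphism on each $Y_i$.
\end{proof}

\section{One homotopy class for all submanifolds}\label{s:one}

We now prove Theorem \ref{t:one}. Here $P$, $J$ and $\cT$ refer to $X$, and $\Gamma$ is still small. For $s\in\cT$, the map $t_s$ is homotopic to the map $X\to\bG/G\simeq X_u$ defined by $s$. In particular its homotopy class does not depend on the base point $o$. We must find one $s$ that works for every $Y$. The distinguished $\ell$-adic null-homotopies have this property, but they need not come from an element of $\cT$. We will correct them using their Galois conjugates.

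Let $n_k\in H^{2k}(BGL(\C);\Z)$ be the $k$th Newton polynomial in the Chern classes, and let $x_k$ be the corresponding primitive class of degree $2k-1$. Write the adjoint group of $\bG$ as $\prod_a\bS_a$, so that $\Gamma$ projects to an irreducible lattice in each factor. Chern characters of representations span $H^*(B\bS_a;\Q)$ in each degree. So $P$ has a basis of classes $\pi^*x_k$, where $k\geq2$ and $\pi$ is a representation of some $\bS_a$.

Call such a basis element \emph{Fuchsian} if $\bS_a(\R)^0=PSL_2(\R)$. For the other basis elements, local rigidity \cite[Chapters VI and VII]{Rag} allows us to conjugate $\pi$ so that $\pi(\Gamma)$ has algebraic entries. Let $F'\subset\C$ be a finitely generated field containing these entries, the entries of $\Gamma$, and $\sqrt{-1}$. Then $F=F'\cap\bar\Q$ is a totally imaginary number field, and $\Aut(\C/F')$ surjects onto $\Gal(\bar\Q/F)$.

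For each $\ell$ let $v=v_\ell$ be one of our two absolute values, with residue characteristic different from $\ell$. For $\sigma\in\Aut(\C/F')$, the pair $(\Gamma,\bG)$ also belongs to $\mathcal C_{\sigma v}$, where $\sigma v=v\circ\sigma^{-1}$. Fix $e\in\cT$, and define $f_\ell,u_\sigma\in[X,\bG_\ell]$ by
\[
s_{v,\ell}=ef_\ell,\qquad s_{\sigma v,\ell}=s_{v,\ell}\,u_\sigma .
\]
Let $\cN_\ell$ be the closed subgroup generated by the $u_\sigma$. Let $R\subset\Hom(P,H^*(X;\Q))$ be the lattice of (C3).

\begin{Lem}\label{l:K}
There is a subspace $W\subset\Hom(P,H^*(X;\Q))$ such that:
\begin{enumerate}
\item[(a)] $j^*c^*\in W\otimes\C$;
\item[(b)] the class of $f_\ell^*$ modulo $W\otimes\Q_\ell$ is rational and independent of $\ell$;
\item[(c)] the image of $\cN_\ell$ in $R\otimes\Z_\ell$ is an open subgroup of $(W\cap R)\otimes\Z_\ell$, and is all of it for almost every $\ell$.
\end{enumerate}
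\end{Lem}

The proof is modelled on Kummer theory, as in \cite{Rib}. It uses the following theorem; see \cite{So} and \cite[Section VI.8]{We}. For $k\ge2$ the group $K_{2k-1}(F)$ is finitely generated, and the \'etale Chern class
\begin{equation}\label{e:soule}
K_{2k-1}(F)\otimes\Z_\ell\longrightarrow H^1(F,\Z_\ell(k))
\end{equation}
has finite kernel and cokernel for every $\ell$, and is bijective for almost every $\ell$.

\begin{proof}
\emph{An extension of $K$-groups.} Put $B=BGL(\C)$, with the usual topology, and $B^\delta=BGL(F)$, with the discrete one. Flat bundles have trivial rational Chern classes, so in rational homology we have an exact sequence
\[
0\to H_{2k}(B)\to H_{2k}(B,B^\delta)\to H_{2k-1}(B^\delta)\to0 .
\]
After tensoring with $\Q_\ell$, it carries an action of $\Gal(\bar\Q/F)$. To see this, exhaust $B^\delta$ by finite complexes, and compare with the \'etale cohomology of the corresponding pairs of simplicial $F$-schemes. The action is trivial on the right-hand term. On the left-hand term it is by $\chi^k$, where $\chi$ is the cyclotomic character.

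Block sum defines equivariant products $\tilde y\cdot z$, for $\tilde y\in H_*(B,B^\delta)$ and $z\in H_{>0}(B^\delta)$. Such a product vanishes when $\tilde y$ comes from $H_*(B)$, because $z$ maps to zero in $H_*(B)$. Since $\sigma\tilde y-\tilde y$ comes from $H_*(B)$, every product is fixed by the Galois group. The span of the products therefore meets $H_{2k}(B)$ trivially. It maps onto the decomposable elements of $H_{2k-1}(B^\delta)$. Divide the middle term by this span and by the kernel of $n_k$. By the Milnor--Moore theorem we get an extension
\[
0\to\Q\to\mathcal K_k\to K_{2k-1}(F)\otimes\Q\to0 .
\]
Its $\ell$-adic extension class is $\pm k$ times the rationalization of \eqref{e:soule}. Indeed, \eqref{e:soule} is defined by evaluating the equivariant \'etale Chern class on Hurewicz images. This evaluation is the Hochschild--Serre class, which agrees up to sign with the extension class \cite[Lemma 9.5]{Ja}. Finally, $n_k\equiv\pm kc_k$ modulo products.

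\emph{The subspace $W$.} Define
\[
\phi\colon P^{2k-1}\otimes H_{2k-1}(X;\Q)\to K_{2k-1}(F)\otimes\Q
\]
on our basis by sending $\pi^*x_k\otimes z$ to the class of $\pi_*z$ modulo decomposables. On Fuchsian basis elements set $\phi=0$. Let $W$ be the annihilator of $\ker\phi$, summed over $k$.

Up to a constant depending only on $k$, the class $j^*c^*\pi^*x_k$ is the pullback under $\pi$ of the Borel class of $GL(\C)$. That class is given by the alternating trace form on Hermitian matrices. It is additive under block sum, so it vanishes on decomposables. On Fuchsian basis elements $j^*c^*$ is zero. This proves (a).

\emph{Lifting $\phi$.} A null-homotopy $s\in\cT$ maps the pair $(\operatorname{Cone}X,X)$ to $(B,B^\delta)$ by way of $\pi$. It thus lifts $\phi$ to a map $\phi_s$ with values in $\mathcal K_k$. Likewise $s\in\cT_\ell$ gives a lift with values in $\mathcal K_k\otimes\Q_\ell$. For a suitable sign convention,
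\[
\phi_{sf}-\phi_s=f^* .
\]
For a Fuchsian basis element, $\pi|_\Gamma$ factors through a small surface group. In that case define $\phi_s$ as the degree-three class of the difference between $\pi\circ s$ and a null-homotopy pulled back from the surface. The displayed formula still holds. Since a surface has no third cohomology, naturality shows that this part of $\phi_s$ is zero for every distinguished $s$.

An automorphism $\sigma\in\Aut(\C/F)$ carries the square of topoi in Proposition \ref{p:natural} for $(\pi(\Gamma),GL)$ and $v$ to the square for $\sigma v$. It therefore carries the lift defined by $v$ to the lift defined by $\sigma v$.

Under $\C\cong\C_p$, the field $F$ lies in a finite extension of $\Q_p$. A Frobenius element of that extension gives $\tau\in\Aut(\C/F)$ with $\tau v=v$ and $\chi(\tau)^k\neq1$. So $\mathcal K_k\otimes\Q_\ell$ has a unique $\tau$-fixed splitting $\eta$, and the lift defined by $v$ must be $\eta\phi$. Consequently
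\begin{equation}\label{e:cocycle}
f_\ell^*=\eta\phi-\phi_e,\qquad u_\sigma^*=\xi(\sigma)\phi,\quad\text{where }\xi(\sigma)=\sigma\eta-\eta .
\end{equation}
On $\ker\phi$ the first formula gives $f_\ell^*=-\phi_e$. This proves (b).

\emph{The span of the cocycle.} Let $\Xi_k\subset\Hom(K_{2k-1}(F),\Q_\ell)$ be the $\Z_\ell$-span of the values of $\xi$. Suppose that $y\in K_{2k-1}(F)\otimes\Q_\ell$ pairs integrally with $\Xi_k$. Then $\sigma\mapsto\xi(\sigma)(y)$ is a cocycle with values in $\Z_\ell(k)$, so $k$ times the Chern class of $y$ is integral. By \eqref{e:soule}, such elements $y$ form a bounded set, and for almost every $\ell$ they lie in the image of $K_{2k-1}(F)\otimes\Z_\ell$. Dually, $\Xi_k$ has full rank, and for almost every $\ell$ it contains $\Hom(K_{2k-1}(F),\Z_\ell)$.

Now consider the finitely many relevant $k$ together. The span $\Xi$ of the values of the total cocycle is Galois stable, by the cocycle identity. The characters $\chi^k$ are distinct, and they are distinct modulo $\ell$ for almost every $\ell$. So $\Xi$ has finite index in $\bigoplus_k\Xi_k$, and equals it for almost every $\ell$.

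By \eqref{e:cocycle}, the image of $\cN_\ell$ is $\Xi\phi$. It lies in $(W\cap R)\otimes\Z_\ell$, and we have shown that it has full rank there. The lattices $W\cap R$ and $\bigoplus_k\Hom(K_{2k-1}(F),\Z)\phi$ in $W$ agree at almost every prime. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
By (b), the element $(f_\ell^*)_\ell$ of $R\otimes\hat\Z$ lies in $R+(W\cap R)\otimes\hat\Z$. By (c), the image of $\prod_\ell\cN_\ell$ is open in $(W\cap R)\otimes\hat\Z$. So there are $g_\ell\in\cN_\ell$ with $((f_\ell g_\ell)^*)_\ell\in R$. By (C2) and (C3), an element of $\prod_\ell[X,\bG_\ell]$ whose image lies in $R$ comes from $[X,\bG]$. Hence there exists $s\in\cT$ with
\begin{equation}\label{e:univ}
s\in s_{v_\ell,\ell}\,\cN_\ell\quad\text{for every }\ell .
\end{equation}
Moreover, \eqref{e:univ} is preserved when $s$ is multiplied by elements of a subgroup of $[X,\bG]$ whose image is a lattice in $W$.

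Apply Lemma \ref{l:inv} to $v$ and to $\sigma v$. By \eqref{e:mu}, each $u_\sigma^*$ maps $P^-$ into $J\otimes\Q_\ell$. It follows that $\mu(s)$, and every element of $W$, maps $P^-$ into $J$. The function $w\mapsto\det\overline{\mu(s)+w}$ is a polynomial on $W\otimes\C$. By (a) it is not identically zero, since on the line through $j^*c^*$ it is a characteristic polynomial. We may therefore fix $s$ satisfying \eqref{e:univ} with $\det\overline{\mu(s)}\neq0$.

Now let $Y=Y_1$ be any geodesic submanifold. Each $s_{\sigma v,\ell}$ is compatible with the corresponding distinguished element of $\cT_{1,\ell}$, whose $\mu$ takes values in $J_1\otimes\Q_\ell$. Consider the pairs $(g,h)\in[X,\bG_\ell]\times[Y,(\bH_1)_\ell]$ such that $g|_Y=h$ in $[Y,\bG_\ell]$ and $h^*(P_1^-)\subset J_1\otimes\Q_\ell$. They form a compact group. Its first projection contains every $u_\sigma$, and hence contains $\cN_\ell$.

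So for every $\ell$, the element $s$ is compatible with an element of $\cT_{1,\ell}$ whose $\mu$ takes values in $J_1\otimes\Q_\ell$. Repeat Step 1 of Section \ref{s:pairs} with $e_0=s$ and with the first factor of $\cF$ omitted. We obtain $s_1\in\cT_1$, compatible with $s$, such that $\mu(s_1)$ takes values in $J_1$.

Let $\rho\colon P^-\to P_1^-$ be the restriction map. Step 2, with $a_0=0$ and $f_0=1$, lets us change $\mu(s_1)$ by a lattice in the space of maps $P_1^-\to J_1$ that vanish on $\rho(P^-)$. Compatibility gives
\[
\overline{\mu(s_1)}\circ\rho=\rho\circ\overline{\mu(s)},
\]
so $\overline{\mu(s_1)}$ restricts to an automorphism of $\rho(P^-)\otimes\C$. Adding a large multiple of $b_1$ on a graded complement of $\rho(P^-)$ makes it invertible. Thus the determinant is not identically zero on the available changes, and by Zariski density we can arrange $\det\overline{\mu(s_1)}\neq0$.

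The pair $(s,s_1)$ now gives a map of pairs as in Theorem \ref{t:main}, in the homotopy class of $t_s$.
\end{proof}

\section{Concluding remarks}\label{s:remarks}

We first explain why the automorphism is needed. With the normalization of Section \ref{ss:mats}, which is the one matching characteristic classes, $j^*$ takes real classes of odd degree to imaginary classes. By \eqref{e:cartan}, such classes exist exactly when $\rk G_u>\rk K$. So the map of Theorem \ref{t:main} satisfies $t^*=j^*$ if and only if the ranks are equal.

One can instead rescale $j^*$ by powers of $\sqrt{-1}$ to make it real. Equality $t^*=j^*$ would then force $\operatorname{vol}(\bar X)/\operatorname{vol}(X_u)$ to be an integer, for dual normalizations of the metrics. This is the obstruction from Borel regulators pointed out in \cite{O1}. We do not decide whether it ever vanishes in unequal rank.

\begin{Rmk}
(1) In \cite{LS} the group $\pi_1(Y)$ is taken inside $G'$, and the dual is $G'_u/K'$. In general this is a finite cover of the embedded submanifold $Y_u$. When $\pi_1(Y)\subset G'$, our proofs apply unchanged with $H=G'$, $L=K'$ and $\bH$ the Zariski closure of $G'$. They then give a map $Y\to G'_u/K'$ with the same properties.

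(2) If $Y_u$ is orientable, then so is $Y$, and $t_*[Y]$ is a nonzero multiple of $[Y_u]$. Lafont and Schmidt proved with differential forms that $[Y_u]\neq0$ implies $[Y]\neq0$ in real homology \cite[Theorem 1.1]{LS}. In $\bar X$ this implication is thus always induced by a map. We have nothing to add to their partial converse.
\end{Rmk}

The cover $\bar X$ is explicit. Once $\Gamma\subset G$, it is a principal congruence cover at two primes $p$ and $q$, of degree at most $(pq)^{N^2}$. These primes depend on $\Gamma$, which suggests the following.

\begin{Que}
Can the degree of the cover in Theorem \ref{t:main} be bounded in terms of the dimension of $X$ alone?
\end{Que}

\end{document}
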